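\documentclass[3p,number]{elsarticle}

\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\GTOP}{G/\mathrm{TOP}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\intr}{\mathrm{int}}
\newcommand{\UNil}{\mathrm{UNil}}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\bdry}{\partial}
\newcommand{\bsum}{\mathbin{\natural}}
\newcommand{\eps}{\varepsilon}
\newcommand{\longra}{\longrightarrow}
\newcommand{\xra}[1]{\xrightarrow{#1}}

\begin{document}

\begin{frontmatter}

\title{Connected sums of 4-manifolds without homology splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

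\begin{abstract}
Q.~Khan proved that exactness of the 4-dimensional topological surgery sequence passes to connected sums, and that the $h$-cobordism structure set of the sum is the product of those of the summands, if the sum is orientable or has 2-torsionfree fundamental group. We give a shorter proof, in which no homotopy equivalence is cut open. We build a connected sum of homotopy equivalences with the required normal invariant, correct it on the summands, and finish by ordinary 5-dimensional surgery.

We also reprove his companion theorem: if the fundamental group is a free product of good groups, then a fixed stabilization has an exact surgery sequence. The argument needs no stable Kneser decomposition, so it allows any boundary.
\end{abstract}

\begin{keyword}
4-manifold \sep connected sum \sep surgery sequence \sep normal bordism \sep $h$-cobordism
\end{keyword}

\end{frontmatter}

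\section{Introduction}

\subsection{Decomposing homotopy equivalences---closed version}

We start with the case of the main result (Theorem~\ref{thm:main}) that is easiest to state. All manifolds are topological. A group has \textbf{class $NDL$}, or is \textbf{good}, if it satisfies Freedman's $\pi_1$-Null Disc Lemma \cite{FT}.

\begin{thm}[Khan]
Let $X_1,\ldots,X_n$ be closed connected oriented 4-manifolds with good fundamental groups. Every homotopy equivalence $M \to X_1 \# \cdots \# X_n$ from a closed 4-manifold is $h$-bordant to a connected sum of homotopy equivalences $f_i: M_i \to X_i$. Each $f_i$ is unique up to $h$-bordism.
\end{thm}

\begin{proof}
Combine Theorem~\ref{thm:FQ} with Theorem~\ref{thm:main}(2).
\end{proof}

\subsection{Decomposing homotopy equivalences---general version}

Let $Z$ be a compact connected 4-manifold with fundamental group $\pi$ and orientation character $\omega$. As in \cite{Khan}, we work rel boundary. Thus maps to $Z$ restrict to homeomorphisms of boundaries, and bordisms, which map to $Z \times I$, are homeomorphisms over $\bdry Z \times I$. A \textbf{structure} on $Z$ is a homotopy equivalence $M \to Z$ from a compact 4-manifold. An \textbf{$h$-bordism} is a bordism whose domain is an $h$-cobordism. We write $\cS(Z)$ for the set of $h$-bordism classes of structures and $\cN(Z)$ for the set of normal bordism classes of degree one normal maps. We abbreviate $L_k^h(\Z\pi,\omega)$ to $L_k(\pi)$.

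\begin{defn}[Khan]\label{defn:SES}
The manifold $Z$ has \textbf{class $SES^h_+$} if the groups $L_5(\pi)$ and $\Wh(\pi)$ act on $\cS(Z)$ in such a way that:
\begin{itemize}
\item each $f$ is joined to $x \cdot f$ by a normal bordism with surgery obstruction $x \in L_5(\pi)$,
\item each $f$ is joined to $t \cdot f$ by an $h$-bordism with torsion $t \in \Wh(\pi)$, and
\item with $\bdry(x) := x \cdot \id_Z$, the following sequence of based sets is exact:
\[
\cN(Z \times I) \xra{~\sigma~} L_5(\pi) \xra{~\bdry~} \cS(Z) \xra{~\eta~} \cN(Z) \xra{~\sigma~} L_4(\pi).
\]
\end{itemize}
\end{defn}

The basic examples come from \cite[Thm.~11.3A]{FQ}; for the realization of torsions see \cite[Thm.~3.5]{KPR}.\footnote{The statement in \cite{KPR} is for closed manifolds, but torsions are realized in the interior. Attach trivial 2-handles, and then 3-handles along the combinations of the new 2-spheres prescribed by a matrix for $t$. The sphere embedding theorem \cite{FQ, PRT} represents these classes by disjoint framed spheres with geometric duals, so the top has the correct fundamental group.}

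\begin{thm}[Freedman--Quinn]\label{thm:FQ}
A compact connected 4-manifold with good fundamental group has class $SES^h_+$.
\end{thm}

One hypothesis on orientations will serve throughout.

\begin{defn}
The manifold $Z$ is \textbf{admissible} if $\omega(g)=+1$ for every $g \in \pi$ of order two.
\end{defn}

Orientable manifolds are admissible, and so are manifolds with 2-torsionfree fundamental group. These are the two cases in Khan's Main Theorem \cite[Thm.~1.7]{Khan}, which is therefore contained in the following statement.

\begin{thm}\label{thm:main}
Let $X$ be a compact connected admissible 4-manifold.
\begin{enumerate}
\item
If $\pi_1(X)$ is a free product of good groups, then $X \# r(S^2 \times S^2)$ has class $SES^h_+$ for all large $r$.
\item
If $X$ is homotopy equivalent to $X_1 \# \cdots \# X_n$ and each $X_i$ has class $SES^h_+$, then $X$ has class $SES^h_+$, and connected sum defines a bijection
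\[
\#: \prod_{i=1}^n \cS(X_i) \longra \cS(X).
\]
\end{enumerate}
\end{thm}

The homotopy equivalence in Part (2) is rel boundary, as it must be for $\#$ to be defined.

The only earlier proof we know is Khan's. It extends Weinberger's homology splitting theorem \cite{Weinberger}, using products with an 8-manifold, surgery sequences of pairs with homology equivalences on the boundary, and intermediate decorations. It then trades a homology 3-sphere for $S^3$ by a neck exchange. Injectivity comes from Cappell's nilpotent normal cobordism construction, and Part (1) from a stable Kneser decomposition.

We use none of these steps. To decompose a structure $g$, we decompose only its normal invariant, which is easy. The hypothesis on the summands turns the pieces into structures $f_1, f_2$, and this gives a normal bordism from $f_1 \# f_2$ to $g$. The Mayer--Vietoris sequence in $L$-theory shows how to cancel its obstruction by changing $f_1$ and $f_2$. What remains is a 5-dimensional surgery problem rel boundary, and such problems can be solved over any fundamental group. Injectivity is the same argument applied to a bordism. The algebraic input is part of Khan's: Stallings' theorem, Cappell's exact sequence, and the vanishing of $\UNil_5$.

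The following remarks relate the proof to earlier work.

\begin{rem}
The use of 5-dimensional surgery to produce $h$-cobordisms of 4-manifolds is standard; see \cite[\S6.2]{HillmanBook} and \cite[Thm.~1.18]{Khan}. Cancelling an obstruction by attaching bordisms on the two sides of a hypersurface is also a step in \cite{Weinberger, Khan}. The high-dimensional model for Part (2) is Cappell's theorem \cite{Cappell_sums}; compare \cite[Thm.~0.9]{KL}. In Part (1) we confine surgery to pieces with good fundamental groups, an idea found in \cite{KrushkalLee, HR}, and we realize normal invariants by self-equivalences, as in \cite{CH} and \cite[\S5]{KT}.
\end{rem}

\begin{rem}
The proof of Part (1) in \cite{Khan} starts from a stable decomposition into closed summands \cite{HillmanFree, KLT}. When $\bdry X$ is non-empty, a stable decomposition requires the fundamental group of each boundary component to map into a conjugate of a factor \cite{KLT}. This fails for $(S^1 \times D^3) \bsum (S^1 \times D^3)$. Our proof covers such manifolds too.
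\end{rem}

\begin{rem}
Admissibility cannot be dropped from Part (2), because of $\RP^4 \# \RP^4$ \cite{JK, BDK}. Nor should one expect the theorem to be a case of Theorem~\ref{thm:FQ}: according to the recent preprint \cite{OpenAI}, which we do not use, no group containing a non-abelian free group is good.
\end{rem}

The paper is arranged as follows. Section~\ref{sec:language} restates $SES^h_+$ as three realization properties. Section~\ref{sec:gluing} contains the central argument, for boundary connected sums. Section~\ref{sec:proofs} deduces both parts of Theorem~\ref{thm:main}. Section~\ref{sec:UNil} derives the vanishing of $\UNil_5$ from published results.

\section{The language of normal bordisms}\label{sec:language}

We need two standard theorems, both valid for every fundamental group. The first rests on topological transversality \cite{KS, FQ}; see also \cite{KT}.

\begin{thm}[Sullivan, Kirby--Siebenmann, Freedman--Quinn]\label{thm:normal}
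The set $\cN(Z)$ is in bijection with the set of homotopy classes of maps $(Z,\bdry Z) \to (\GTOP,*)$. Normal bordisms between two given normal maps, up to normal bordism rel boundary, correspond to homotopies between their classifying maps, up to homotopy rel boundary. These correspondences respect cutting and gluing, and homeomorphisms are classified by constant maps. The space $\GTOP$ is connected, its homotopy groups in degrees $1,2,3,4$ are $0, \Z/2, 0, \Z$, and the surgery obstruction $\pi_4(\GTOP) \to L_4(1)$ is an isomorphism.
\end{thm}

A normal map $\nu$ to $Z$ has a surgery obstruction $\sigma(\nu) \in L_4(\pi)$, and a normal bordism $F$ between structures has one, $\sigma(F) \in L_5(\pi)$. Both are invariant under normal bordism rel boundary. Obstructions add when bordisms are concatenated along a structure, and when maps are glued along a hypersurface over which they are homeomorphisms. Torsions of $h$-bordisms add in the same two ways. The second theorem is surgery in dimension five \cite{Wall, KS}.

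\begin{thm}[Wall, Kirby--Siebenmann]\label{thm:five}
A normal bordism $F$ between structures on $Z$ is normally bordant rel boundary to an $h$-bordism if and only if $\sigma(F)=0$.
\end{thm}

\begin{lem}\label{lem:unique}
Let $F$ and $F'$ be normal bordisms from a structure $f$ to structures $g$ and $g'$. If $\sigma(F)=\sigma(F')$, then $g$ and $g'$ are $h$-bordant.
\end{lem}

\begin{proof}
The reverse of $F$ followed by $F'$ has obstruction zero. Apply Theorem~\ref{thm:five}.
\end{proof}

So the uniqueness statements in the surgery sequence hold automatically, and only existence is at issue.

\begin{lem}\label{lem:criterion}
The manifold $Z$ has class $SES^h_+$ if and only if it has the following three properties.
\begin{itemize}
\item[\textup{(E)}] Every $\nu \in \cN(Z)$ with $\sigma(\nu)=0$ is represented by a structure.
\item[\textup{(R)}] For every structure $f$ and $x \in L_5(\pi)$, some normal bordism from $f$ to a structure has obstruction $x$.
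\item[\textup{(W)}] For every structure $f$ and $t \in \Wh(\pi)$, some $h$-bordism starting at $f$ has torsion $t$.
\end{itemize}
It suffices to check \textup{(R)} and \textup{(W)} for one $f$ in each $h$-bordism class. If there is a structure $Z' \to Z$, then $Z'$ has class $SES^h_+$ exactly when $Z$ does.
\end{lem}

\begin{proof}
Prefixing an $h$-bordism leaves obstructions unchanged and translates torsions by a constant. Hence one representative of each class suffices, and Definition~\ref{defn:SES} implies (E), (R), (W).

Conversely, assume the three properties. Let $\Wh(\pi)$ act trivially, and let $x \cdot f$ be the far end of the bordism in (R). This is well defined by Lemma~\ref{lem:unique}, and it is an action by additivity. Exactness at $\cN(Z)$ is (E). A structure is normally bordant to $\id_Z$ exactly when its class is $x \cdot \id_Z$ for some $x$, which is exactness at $\cS(Z)$. Lastly, $x \cdot \id_Z = \id_Z$ exactly when $x$ is the obstruction of a normal bordism from $\id_Z$ to itself, which is exactness at $L_5(\pi)$.

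Composition with a structure $Z' \to Z$ gives bijections on $\cS$ and $\cN$, and it preserves obstructions and the torsions of $h$-cobordisms. So it preserves (E), (R), (W).
\end{proof}

\section{A Cappell-type gluing theorem}\label{sec:gluing}

Let $Y_1$ and $Y_2$ be compact connected 4-manifolds with non-empty boundary. Let $Y = Y_1 \bsum Y_2$ be their union along a 3-disc $P$ in the boundary of each. Write $\Gamma = \Gamma_1 * \Gamma_2$ for the corresponding decomposition of $\pi_1(Y)$. Maps $g_i$ to $Y_i$ are homeomorphisms over $P$, so they glue to a map $g_1 \bsum g_2$ to $Y$. The same holds for bordisms. We call such maps and bordisms \textbf{split}.

\begin{thm}\label{thm:gluing}
Suppose $Y$ is admissible and $Y_1, Y_2$ have class $SES^h_+$. Then $Y$ has class $SES^h_+$, and $\natural: \cS(Y_1) \times \cS(Y_2) \to \cS(Y)$ is a bijection.
\end{thm}

Let $F$ be a normal bordism between split normal maps, made transverse to $P \times I$. Over the 4-disc $P \times I$ it restricts to a normal map that is a homeomorphism on the boundary. The obstruction of this restriction is the \textbf{neck invariant}
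\[
\lambda(F) ~\in~ L_4(1) ~=~ \pi_4(\GTOP).
\]
It adds under concatenation and vanishes on split bordisms. Write $\eps_i: L_4(1) \to L_4(\Gamma_i)$ for the natural map, and $j$ for the sum of the maps induced by the inclusions $\Gamma_i \to \Gamma$. All the algebra we need is in the next statement.

\begin{thm}[Stallings, Cappell, Connolly--Davis]\label{thm:MV}
Suppose $Y$ is admissible. Then $j: \Wh(\Gamma_1) \oplus \Wh(\Gamma_2) \to \Wh(\Gamma)$ is an isomorphism, and there is an exact sequence
\[
0 \longra L_5(\Gamma_1) \oplus L_5(\Gamma_2) \xra{~j~} L_5(\Gamma) \xra{~\delta~} L_4(1) \xra{(\eps_1,-\eps_2)} L_4(\Gamma_1) \oplus L_4(\Gamma_2) \xra{~j~} L_4(\Gamma).
\]
If $F$ is a normal bordism between split structures, then $\delta\sigma(F) = \lambda(F)$.
\end{thm}

\begin{proof}
The first assertion is \cite{Stallings}. By \cite{Cappell_unitary} (see also \cite[\S7.6]{Ranicki} and \cite[\S1]{CD}), there is a decomposition
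\[
L_k(\Gamma) ~=~ L'_k \oplus \UNil_k^h(\Z;\Z[\Gamma_1-1],\Z[\Gamma_2-1]).
\]
The groups $L'_*$ form a long exact Mayer--Vietoris sequence with $L_*(1)$ and $L_*(\Gamma_1) \oplus L_*(\Gamma_2)$, whose boundary map restricts a surgery problem to the hypersurface. Now $L_5(1)=0$, and $\UNil_5^h=0$ by Proposition~\ref{prop:UNil}.
\end{proof}

The geometry we need concerns normal maps only.

\begin{lem}\label{lem:neck}
Suppose $Y$ is admissible.
\begin{enumerate}
\item[\textup{(a)}] A normal bordism $F$ between split normal maps with $\lambda(F)=0$ is normally bordant rel boundary to a split one.
\item[\textup{(b)}] For each split normal map $\nu_1 \bsum \nu_2$ and each $k \in L_4(1)$, there is a normal bordism $T$ from it to a split normal map $\nu'_1 \bsum \nu'_2$ such that
\[
\lambda(T)=k, \qquad \sigma(\nu'_1) = \sigma(\nu_1) + \eps_1(k), \qquad \sigma(\nu'_2) = \sigma(\nu_2) - \eps_2(k).
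\]
\item[\textup{(c)}] Each $\nu \in \cN(Y)$ with $\sigma(\nu)=0$ is represented by some $\nu_1 \bsum \nu_2$ with $\sigma(\nu_1)=0$ and $\sigma(\nu_2)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
We use Theorem~\ref{thm:normal} and homotopy extension.

(a) The classifying map of $F$ is null-homotopic rel boundary on $P \times I$. So we may make it constant there, and then it classifies a split bordism.

(b) View $k$ as a homotopy, rel $\bdry P$, from the constant map $P \to \GTOP$ to itself. Extend it to a homotopy, rel $\bdry Y$, starting at the classifying map of $\nu_1 \bsum \nu_2$. The final map is constant on $P$, so it classifies some $\nu'_1 \bsum \nu'_2$. The homotopy classifies a normal bordism $T$ with $\lambda(T)=k$. The boundary of the part of $T$ over $Y_i \times I$ consists of $\nu_i$, $\nu'_i$, a homeomorphism, and the part over $P \times I$. This last part receives opposite orientations for $i=1$ and $i=2$. The formulas follow from bordism invariance of $\sigma$.

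(c) Since $\pi_3(\GTOP)=0$, the classifying map of $\nu$ can be made constant on $P$. So $\nu$ is represented by some $\nu_1 \bsum \nu_2$, and $j(\sigma(\nu_1),\sigma(\nu_2))=0$. By Theorem~\ref{thm:MV}, the pair $(\sigma(\nu_1),\sigma(\nu_2))$ equals $(-\eps_1(k),\eps_2(k))$ for some $k$. Apply (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gluing}]
First, Lemma~\ref{lem:neck}(c) and (E) for the $Y_i$ show that each $\nu \in \cN(Y)$ with $\sigma(\nu)=0$ is represented by a \emph{split} structure. In particular $Y$ satisfies (E).

Second, let $f$ be a split structure and let $x \in L_5(\Gamma)$. We construct a normal bordism with obstruction $x$ from $f$ to a \emph{split} structure. Put $k := \delta(x)$. By exactness, $\eps_1(k)=0$ and $\eps_2(k)=0$. So Lemma~\ref{lem:neck}(b) gives a normal bordism with neck invariant $k$ from $f$ to some $\nu_1 \bsum \nu_2$ with both $\sigma(\nu_i)=0$. By (E) for the $Y_i$, we can continue it by a split bordism to a split structure $f'_1 \bsum f'_2$. The concatenation $F$ satisfies
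\[
\delta\sigma(F) ~=~ \lambda(F) ~=~ k ~=~ \delta(x).
\]
Hence $x - \sigma(F) = j(x_1,x_2)$ for some $x_i \in L_5(\Gamma_i)$. By (R) for $Y_i$, there is a normal bordism $F_i$ with obstruction $x_i$ from $f'_i$ to a structure. Then $F$ followed by $F_1 \bsum F_2$ is the required bordism.

Third, let $g$ be any structure on $Y$. By the first step, there is a normal bordism $G$ from a split structure $f$ to $g$. By the second step, there is a normal bordism with obstruction $\sigma(G)$ from $f$ to a split structure $f'$. By Lemma~\ref{lem:unique}, $g$ is $h$-bordant to $f'$. Thus $\natural$ is surjective.

It follows that (R) and (W) need only be checked on split structures. Property (R) is the second step. For (W), write $t = j(t_1,t_2)$ and glue $h$-bordisms over the $Y_i$ with torsions $t_i$. So $Y$ has class $SES^h_+$ by Lemma~\ref{lem:criterion}.

Fourth, let $H$ be an $h$-bordism from $f_1 \bsum f_2$ to $f'_1 \bsum f'_2$. Then $\sigma(H)=0$, so $\lambda(H) = \delta\sigma(H) = 0$. By Lemma~\ref{lem:neck}(a), $H$ is normally bordant rel boundary to some $H_1 \bsum H_2$, and $j(\sigma(H_1),\sigma(H_2))=0$. Since $j$ is injective on $L_5$, both $\sigma(H_i)$ vanish. By Theorem~\ref{thm:five}, $f_i$ is $h$-bordant to $f'_i$. Thus $\natural$ is injective.
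\end{proof}

\section{Proofs for sums and stabilizations}\label{sec:proofs}

Punctures convert interior sums to boundary sums. Write $pZ := Z - \intr\,D^4$ for a locally flat disc $D^4 \subset \intr\,Z$. Maps to $pZ$ are homeomorphisms over the new boundary sphere. So they can be \textbf{capped} with a copy of $D^4$, and bordisms can be capped with $D^4 \times I$.

\begin{lem}\label{lem:puncture}
Capping is a bijection $\cS(pZ) \to \cS(Z)$, and $pZ$ has class $SES^h_+$ if and only if $Z$ does.
\end{lem}

\begin{proof}
Capping preserves structures, obstructions, and torsions. It can be undone in three ways.
\begin{enumerate}
\item[(i)] Each normal map to $Z$ is normally bordant to a capped one, and each normal bordism between capped maps is normally bordant rel boundary to a capped one. Indeed, $\GTOP$ is 1-connected, so the classifying maps can be made constant on $D^4$ and on $D^4 \times I$, respectively.
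\item[(ii)] Each structure on $Z$ is homotopic to a capped one. Indeed, it is homotopic to a map that is a homeomorphism over $D^4$ \cite{Epstein}. The restriction over $pZ$ is an isomorphism on $\pi_1$, and on $\Z\pi$-homology by Mayer--Vietoris.
\item[(iii)] From an $h$-cobordism on a capped manifold, one can delete a tube $(\intr\,D^4) \times I$ running from the cap to the other end. By excision, what is left is an $h$-cobordism with the same torsion.
\end{enumerate}
By (i), capping is bijective on $\cN$. On $\cS$ it is surjective by (ii), and injective by (i) and Theorem~\ref{thm:five}. Hence (E) is equivalent for $pZ$ and $Z$. So is (R), by (i) and (ii), and so is (W), by (ii) and (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
By Lemma~\ref{lem:criterion} we may take $X = X_1 \# \cdots \# X_n$. Partial sums are admissible, so by induction we may take $n=2$. Now $pX = pX_1 \bsum pX_2$, glued along discs in the new boundary spheres. If structures $g_i$ on $pX_i$ cap to $f_i$, then $g_1 \bsum g_2$ caps to $f_1 \# f_2$. Both assertions now follow from Lemma~\ref{lem:puncture} and Theorem~\ref{thm:gluing}.
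\end{proof}

For Part (1) we do not decompose the whole manifold, but only a piece that carries its fundamental group. A \textbf{carrier} in a 4-manifold $M$ is a compact connected locally flat codimension-zero submanifold $N \subset \intr\,M$ of class $SES^h_+$ such that $\pi_1(N) \to \pi_1(M)$ is an isomorphism.

\begin{lem}\label{lem:carrier}
Let $M$ be a compact connected admissible 4-manifold whose fundamental group is a free product of good groups. Then $M \# s(S^2 \times S^2)$ contains a carrier for all large $s$.
\end{lem}

\begin{proof}
Since $\pi_1(M)$ is finitely presented, there are finitely many non-trivial factors $\Gamma_1,\ldots,\Gamma_n$, and each has a finite presentation. The complement of a point in $\intr\,M$ is smoothable \cite[\S8.2]{FQ}, and we work there. Thicken an embedded wedge of circles representing all the generators. This gives a 1-handlebody $H_1 \bsum \cdots \bsum H_n$, where $H_i$ carries the generators of $\Gamma_i$. In $\intr\,H_i$, choose disjoint circles representing the relators of $\Gamma_i$. Let $s$ be the total number of these circles.

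The circles are null-homotopic in $M$. Homotopy implies isotopy for links in a smooth 4-manifold, so they form a trivial link. With suitable framings, surgery on them therefore turns $M$ into $M \# s(S^2 \times S^2)$. The same surgeries turn $H_i$ into a manifold $N_i$ with fundamental group $\Gamma_i$. The submanifold $N := N_1 \bsum \cdots \bsum N_n$ then carries the fundamental group isomorphically. In particular it is admissible, so it has class $SES^h_+$ by Theorems~\ref{thm:FQ} and~\ref{thm:gluing}. Further stabilizations can be made outside $N$.
\end{proof}

We also need stable surgery \cite{CS}; for the topological category see \cite[\S1]{KT}.

\begin{thm}[Cappell--Shaneson]\label{thm:CS}
If $\nu \in \cN(Z)$ and $\sigma(\nu)=0$, then $\nu \# \id_{r(S^2 \times S^2)}$ is represented by a structure on $Z \# r(S^2 \times S^2)$ for all large $r$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
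By Lemma~\ref{lem:puncture} we may assume $\bdry X$ is non-empty. Let $U_r$ be the punctured sum of $r$ copies of $S^2 \times S^2$. Then $X(r) := X \bsum U_r$ is homeomorphic to $X \# r(S^2 \times S^2)$.

First, the set $K := \{ a \in \cN(X) : \sigma(a)=0 \}$ is finite. Indeed, a normal invariant has a primary class in the finite group $H^2(X,\bdry X;\Z/2)$. By obstruction theory, two with the same primary class differ by an element of $H^4(X,\bdry X;\Z)$, which acts by connected sum with copies of the $E_8$-manifold. If $X$ is non-orientable, this group has order two. If $X$ is orientable, a non-zero element changes the signature, so each orbit meets $K$ at most once.

By Theorem~\ref{thm:CS} and Lemma~\ref{lem:carrier}, the following therefore holds for all large $r$. For every $a \in K$, the class $a \bsum \id_{U_r}$ is represented by a structure $f_a: M_a \to X(r)$ such that $M_a$ contains a carrier. Fix such an $r$.

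Second, we show that each $\nu \in \cN(X(r))$ with $\sigma(\nu)=0$ is represented by a structure whose domain is one of the $M_a$. By Lemma~\ref{lem:neck}(c), $\nu = a \bsum \mu$ with $a \in K$ and $\sigma(\mu)=0$. Since $U_r$ is simply connected, Theorem~\ref{thm:FQ} represents $\mu$ by a structure $\phi: U' \to U_r$. The capped manifolds have the same even intersection form, so they are homeomorphic, preserving orientation \cite[\S10.1]{FQ}. By the uniqueness of oriented locally flat discs (the annulus theorem \cite[\S8.1]{FQ}), we may identify $U'$ with $U_r$ so that $\phi$ is the identity on the boundary. Then $\psi := \id_X \bsum \phi$ is a self-equivalence of $X(r)$. The structure $\psi \circ f_a$ is normally bordant to
\[
\psi \circ (a \bsum \id_{U_r}) ~=~ a \bsum \phi,
\]
so it represents $\nu$. In particular $X(r)$ satisfies (E).

Third, let $g$ be any structure on $X(r)$. By the second step, there is a normal bordism $G$ from $g$ to a structure $f: M \to X(r)$ such that $M$ contains a carrier $N$. Structures and bordisms over $N$ extend to $X(r)$: take the union with the identity over $M - \intr\,N$, and compose with $f$. This identifies the fundamental groups, and it preserves obstructions and torsions.

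Given $x \in L_5(\pi_1 X)$, property (R) for $N$ provides a normal bordism with obstruction $x - \sigma(G)$ from $\id_N$ to a structure $u$. Then $G$ followed by the extension of this bordism has obstruction $x$. This proves (R) for $X(r)$. Taking $x=0$, Theorem~\ref{thm:five} shows that $g$ is $h$-bordant to the extension of some structure $u$ on $N$. So (W) for $N$, applied to $u$, gives (W) for $X(r)$. Lemma~\ref{lem:criterion} completes the proof.
\end{proof}

\section{Proof for the vanishing of UNil}\label{sec:UNil}

This section is independent of the preceding ones. For 2-torsionfree groups the result is Cappell's \cite{Cappell_unitary}. In the orientable case it is due to Connolly and Davis, and it is quoted without proof in \cite{Khan}. We have not located their proof in print, so we include one. The idea of comparing with a virtually free group is suggested by Khan's remark on the role of $PSL(2,\Z)$ in their work.

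\begin{prop}\label{prop:UNil}
Let $\Gamma_1, \Gamma_2$ be countable groups whose orientation characters are trivial on elements of order two. Then $\UNil_5^h(\Z;\Z[\Gamma_1-1],\Z[\Gamma_2-1]) = 0$.
\end{prop}

\begin{proof}
Cappell's group is a functor of the two $\Z$-bimodules with involution \cite{Cappell_unitary}. Under $g \mapsto \omega(g)g^{-1}$, the bimodule $\Z[\Gamma_i-1]$ is a countable sum of copies of $\Z$ with the trivial involution and of $\Z^2$ with the interchange. The untwisted bimodule $B := \Z[D_\infty-1]$ has infinitely many summands of each kind. So our group is a retract of $\UNil_5^h(\Z;B,B)$. This in turn is a summand of the untwisted group $L_5(G)$, where
\[
G ~:=~ D_\infty * D_\infty ~=~ C_2 * C_2 * C_2 * C_2.
\]
We show that $L_5(G)=0$.

The groups $\Wh$, $\widetilde{K}_0$, and $K_{<0}$ vanish for $C_2$ and $\Z$, and hence for their free products \cite{Waldhausen}. So decorations play no role for $G$ or its virtually cyclic subgroups. Since $G$ is hyperbolic, the Farrell--Jones assembly map $H_5^G(E_{\mathrm{vc}}G;\bL) \to L_5(G)$ is an isomorphism \cite{BL}. By \cite[Cor.~2.11, Ex.~3.6]{LW}, there is an exact sequence
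\[
H_5^G(E_{\mathrm{fin}}G;\bL) \longra L_5(G) \longra \bigoplus_V H_5^V(E_{\mathrm{fin}}V \to \mathrm{pt};\bL),
\]
where $V$ runs over the conjugacy classes of maximal infinite virtually cyclic subgroups. By the Kurosh subgroup theorem, each $V$ is $\Z$ or $D_\infty$. The corresponding summand is $0$ or $\UNil_5^h(\Z;\Z,\Z)$, respectively \cite[Ex.~6.3]{LW}, and the latter group is zero by \cite[Thm.~B]{CR}.

Finally, the Bass--Serre tree is a model for $E_{\mathrm{fin}}G$. It gives an exact sequence
\[
L_5(C_2)^4 \longra H_5^G(E_{\mathrm{fin}}G;\bL) \longra L_4(1)^3 \longra L_4(C_2)^4.
\]
Here $L_5(C_2)=0$ \cite[\S13A]{Wall}. The last map is injective, because $L_4(1) \to L_4(C_2)$ is injective and the quotient graph is a tree. Hence $H_5^G(E_{\mathrm{fin}}G;\bL)=0$, and so $L_5(G)=0$.
\end{proof}

\end{document}
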